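\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PA}{\mathit{PA}}
\newcommand{\ID}{\mathit{ID}}
\newcommand{\PAG}{\mathit{PA}+(G)}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\HAA}{\mathit{HA}+(\mathit{Acc})}
\newcommand{\QT}{\mathit{QT}^i}
\newcommand{\AC}{(\mathit{AC})}
\newcommand{\forces}{\Vdash}
\newcommand{\ph}{\varphi}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\concat}{{}^\frown}

\title{Accessibility and classical inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof that the $\Pi_2$ theorems of $\ID_1$ are
  witnessed by primitive recursive tree functionals, provably in the
  quantifier-free theory of these functionals. The proof is a forcing
  argument in the style of Buchholz, with the infinitary calculus
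  replaced by the accessible part of one primitive recursive relation
  on finite sets.
\end{abstract}

\maketitle

\section{Introduction}

The least fixed point $I$ of a monotone operator $\Gamma$ on sets of
natural numbers can be described from the outside. To show that $x$ is
not in $I$, one exhibits a set that contains $x$ and whose complement
is closed under $\Gamma$. The complement of $I$ is the largest such
set. When $\Gamma$ is given by a positive arithmetic formula, a set of
this kind can be built up in finite stages, each supplying the
witnesses demanded by the one before. So $x$ is in $I$ exactly when
every attempt at such a construction, starting from $x$, comes to a
halt.

The theory $\ID_1$ adds these fixed points to classical arithmetic.
Avigad and Towsner \cite{AT} show that its $\Pi_2$ theorems are
provable in a constructive theory $\QT_\Omega$ of well-founded trees,
and that they have witnesses that can be verified in the
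quantifier-free fragment $T_\Omega$. The difficulty lies in removing
classical logic. The double-negation translation does not suffice,
since the operators it produces are not strictly positive.

There are three main ways of overcoming this. The first is ordinal
analysis \cite{BFPS}; see \cite{EW} for a streamlined treatment of the
provably computable functions. The second, that of \cite{AT}, makes the
stages of the inductive definition explicit, applies a Diller--Nahm
style functional interpretation, and then formalizes cut elimination
for an infinitary calculus. The third, and the shortest we know of, is
Buchholz's forcing interpretation \cite{Buchholz,Aehlig}. It uses
derivability in an infinitary calculus to reduce $\ID_1$ to an
intuitionistic theory of strictly positive definitions. A realizability
interpretation then reduces these to accessibility definitions, and
Howard's work \cite{Howard72} leads from there to $T_\Omega$.

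The proof given here simplifies the third method. For finite sets $s$
and $t$, we let $t\prec s$ mean that $t$ can follow $s$ as the next
stage of the construction described above. We then force with finite
sets, declaring a set to be contradictory when it is accessible with
respect to $\prec$. The closure and leastness axioms of $\ID_1$ each
follow in a few lines from the corresponding axiom for accessibility,
and the empty set is not contradictory because
$\emptyset\prec\emptyset$. The proof for $\ID_1$ involves no ordinal
stages, infinitary formulas or derivations, cut elimination, or
realizability. Beyond elementary logic, it assumes only the soundness
of G\"odel's \emph{Dialectica} interpretation of intuitionistic
arithmetic.

The idea of forcing with finite sets of positive statements, and
interpreting falsity by an inductively defined predicate, is
Buchholz's. Related treatments of classical logic appear in
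\cite{Coquand,CH,Avigad}. Our normal form is a version of the familiar
description of inductive sets by games \cite{Aczel,Moschovakis}, and
the passage from accessibility to tree functionals is essentially
Howard's. What we add is an arrangement of these ideas in which forcing
leads directly to accessibility. The end of Section~\ref{trees:section}
makes the comparison more precise.

Section~\ref{background:section} fixes the theories and states the
result. The proof occupies the next three sections.
Section~\ref{embedding:section} recasts $\ID_1$ as the assertion that
there is a largest class with a certain finitary property,
Section~\ref{forcing:section} forces this assertion, and
Section~\ref{trees:section} defines accessibility in terms of trees.
Section~\ref{iterating:section}, which is not needed for $\ID_1$,
treats finitely iterated definitions.

\section{Background}
\label{background:section}

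Classical arithmetic $\PA$ and intuitionistic arithmetic $\mathit{HA}$
have symbols for all primitive recursive functions and relations. Finite
sets of numbers are identified with their binary codes. A \emph{class}
is given by a formula, possibly with parameters.

Let $\psi(x,P)$ be an arithmetic formula with no free variable but $x$,
in which the new predicate $P$ has only positive occurrences. The
theory $\ID_1$ extends $\PA$ by a predicate $I$, induction for all
formulas, and the following axioms:
\begin{itemize}
\item \emph{closure}: $\forall x\,(\psi(x,I)\to x\in I)$;
\item \emph{leastness}: $\forall x\,(\psi(x,\theta)\to\theta(x))\to
  \forall x\in I\;\theta(x)$, for every formula $\theta$.
\end{itemize}
As in \cite{AT}, we display only one operator. To treat several at once,
tag each position in Section~\ref{embedding:section} with the operator
it comes from; nothing else changes.

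The quantifier-free theory $T_\Omega$ is G\"odel's $T$ over two base
types, the type $N$ of numbers and the type $\Omega$ of well-founded
trees. It has a one-node tree $e$, a decidable test ``$\alpha=e$,''
and an operation $\sup$ which turns $h:N\to\Omega$ into a tree
$\sup h\neq e$ with immediate subtrees $(\sup h)[n]=h(n)$. In addition
to recursion on $N$, it allows recursion on trees, with values in any
type:
\[
F(\alpha)=\begin{cases}
a&\text{if }\alpha=e,\\
g(\lambda n\,F(\alpha[n]))&\text{otherwise.}
\end{cases}
\]
We need only equations of type $N$ as atomic formulas. An equation at
another type says that its two sides can be interchanged in these. No
extensionality is used.

The theory $\QT_\Omega$ adds quantifiers at all types, with
intuitionistic logic, induction on $N$, and transfinite induction:
\[
\forall\alpha\,\bigl((\alpha\neq e\to\forall n\,\ph(\alpha[n]))\to
\ph(\alpha)\bigr)\to\forall\alpha\,\ph(\alpha).
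\]
Let $\AC$ be the choice schema
$\forall x\,\exists y\,\ph(x,y)\to\exists h\,\forall x\,\ph(x,h(x))$,
at all types. Howard \cite{Howard72} extended the Dialectica
interpretation to intuitionistic theories of trees. We use the
following form of his result, which is proved in the Appendix.

\begin{theorem}
\label{howard:thm}
Let $R$ be primitive recursive. If $\QT_\Omega+\AC$ proves
$\lnot\forall y\,\lnot R(x,y)$, then $T_\Omega$ proves $R(x,f(x))$ for
some closed term $f$.
\end{theorem}

Our goal is the main result of \cite{AT}:

\begin{theorem}
\label{main:thm}
Suppose $\ID_1$ proves $\forall\bar x\,\exists\bar y\,R(\bar x,\bar y)$,
where $R$ is primitive recursive. Then $T_\Omega$ proves
$R(\bar x,\bar f(\bar x))$ for some closed terms $\bar f$. Hence
$\QT_\Omega$ proves all the $\Pi_2$ theorems of $\ID_1$.
\end{theorem}

By coding tuples, we may take $\bar x$ and $\bar y$ to be single
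variables.

\section{Embedding $\ID_1$ in $\PAG$}
\label{embedding:section}

We begin by describing the complement of $I$ in terms of finite sets.
Using dummy quantifiers if necessary, put $\lnot\psi(x,P)$ in the
prenex form
\[
\forall y_1\,\exists z_1\cdots\forall y_d\,\exists z_d\;
M(x,y_1,z_1,\dots,y_d,z_d,P).
\]
Since $\psi$ is positive, we can take $M$ to be built by $\land$ and
$\lor$ from arithmetic literals and literals $\lnot P(r)$, where $r$ is
a term. For a tuple $a=(x,y_1,z_1,\dots,y_j,z_j)$ with $j\le d$, let
$M_a(P)$ be the result of deleting the first $2j$ quantifiers and
substituting the entries of $a$. Thus $M_{(x)}(P)$ is equivalent to
$\lnot\psi(x,P)$. Distinguishing cases on $j$, we can regard $M_a(P)$
as a single formula in the variable $a$. Call $a$ \emph{complete} if
$j=d$.

A \emph{position} is a pair $(a,y)$ consisting of such a tuple and a
number. We identify positions with numbers by a primitive recursive
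bijection, and write $p_x$ for the position $((x),0)$. A finite set $t$
\emph{meets} $(a,y)$ if either
\begin{itemize}
\item $a$ is incomplete, and $t$ contains $(a,y+1)$ as well as
  $(a\concat(y,z),0)$ for some $z$; or
\item $a$ is complete, and $M_a(P)$ is true when each literal
  $\lnot P(r)$ is read as $p_r\in t$.
\end{itemize}
This relation is primitive recursive, and it is preserved when $t$ is
enlarged. A class $C$ is \emph{supported} if each of its elements is
met by a finite subset of $C$.

Let $\PA[G]$ be $\PA$ with a new predicate $G$ and induction for all
formulas. The theory $\PAG$ adds axioms saying that $G$ is the largest
supported class:
\begin{itemize}
\item[(G1)] $G$ is supported.
\item[(G2)] If $C$ is supported then $C\subseteq G$, for each class $C$.
\end{itemize}

\begin{theorem}
\label{embedding:thm}
Reading $x\in I$ as $p_x\notin G$ turns every theorem of $\ID_1$ into a
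theorem of $\PAG$.
\end{theorem}

\begin{proof}
Only closure and leastness need checking. For closure, we show that
$(a,0)\in G$ implies $M_a(I)$, working downward through the finitely
many lengths of $a$. If $a$ is complete, this follows from (G1), since
$p_r\in t\subseteq G$ implies $r\notin I$. If $a$ is incomplete, (G1)
and induction on $y$ show that $(a,y)\in G$ for all $y$. So for every
$y$ there is a $z$ with $(a\concat(y,z),0)\in G$, and hence with
$M_{a\concat(y,z)}(I)$. This gives $M_a(I)$. Taking $a=(x)$, we find
that $x\notin I$ implies $\lnot\psi(x,I)$.

For leastness, assume $\forall x\,(\psi(x,\theta)\to\theta(x))$, and let
$C=\{(a,y)\mid M_a(\theta)\}$. To see that $C$ is supported, let
$(a,y)\in C$. If $a$ is incomplete, there is a $z$ with
$M_{a\concat(y,z)}(\theta)$, and we use the set
$\{(a,y+1),(a\concat(y,z),0)\}$. If $a$ is complete, we use the set of
those $p_r$ such that $\lnot P(r)$ occurs in $M_a(P)$ and
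$\lnot\theta(r)$ holds. This is a subset of $C$, because
$\lnot\theta(x)$ implies $\lnot\psi(x,\theta)$, that is, $p_x\in C$. By
(G2), then, $\lnot\theta(x)$ implies $p_x\in G$, that is, $x\notin I$.
\end{proof}

\section{A forcing interpretation of $\PAG$}
\label{forcing:section}

We now remove classical logic. A \emph{condition} is a finite set of
positions. The letters $s,t,u$ range over conditions, and we define the
primitive recursive relation
\[
t\prec s\quad\equiv\quad
t\supseteq s\text{ and $t$ meets every element of $s$}.
\]
The theory $\HAA$ extends $\mathit{HA}$ by a predicate $\Acc$,
induction for all formulas, and axioms saying that $\Acc$ is the
accessible part of $\prec$:
\begin{itemize}
\item[(A1)] $\Acc(s)\leftrightarrow\forall t\prec s\;\Acc(t)$.
\item[(A2)] $\forall u\,\bigl((\forall t\prec u\;\ph(t))\to\ph(u)\bigr)
  \to\forall u\,(\Acc(u)\to\ph(u))$, for each formula $\ph$.
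\end{itemize}

\begin{theorem}
\label{forcing:thm}
Let $R$ be primitive recursive. If $\PAG$ proves $\exists y\,R(x,y)$,
then $\HAA$ proves $\lnot\forall y\,\lnot R(x,y)$.
\end{theorem}

Think of a condition $s$ as the hypothesis that $s\subseteq G$, and of
$\Acc(s)$ as saying that this hypothesis is untenable. If
$s\subseteq s'$, then $t\prec s'$ implies $t\prec s$. So (A1) shows that
$\Acc$ is closed upward: $\Acc(s)$ implies $\Acc(s')$.

Formulate $\PA[G]$ using $\to$, $\forall$, and $\bot$, with the other
connectives defined classically. Take $p\notin G$ to be the new atomic
formula, and $p\in G$ to be its negation. For each formula $\ph$ of
this language, define a formula $s\forces\ph$ of $\HAA$:
\begin{align*}
s\forces\bot&\;\equiv\;\Acc(s)\\
s\forces\eta&\;\equiv\;\eta\lor\Acc(s),\quad\text{for arithmetic atoms }\eta\\
s\forces p\notin G&\;\equiv\;\Acc(s\cup\{p\})\\
s\forces\ph\to\theta&\;\equiv\;
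  \forall t\supseteq s\;\bigl((t\forces\ph)\to(t\forces\theta)\bigr)\\
s\forces\forall x\,\ph&\;\equiv\;\forall x\,(s\forces\ph).
\end{align*}
The next three lemmas are proved in $\HAA$, schematically in the
formulas involved. The first collects the routine properties of
forcing, and uses nothing about $\Acc$ except that it is closed upward.

\begin{lemma}
\label{basic:lemma}
Let $\eta$ be a quantifier-free arithmetic formula.
\begin{enumerate}
\item If $s\forces\ph$ and $t\supseteq s$, then $t\forces\ph$. If
  $\Acc(s)$, then $s\forces\ph$.
\item $s\forces\eta$ if and only if $\eta\lor\Acc(s)$. Also,
  $s\forces\eta\to\ph$ if and only if $\eta$ implies $s\forces\ph$.
\item $s\forces s\subseteq G$.
\item Every condition forces each theorem of $\PA[G]$. Hence the
  formulas forced by $s$ are closed under deduction in $\PA[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts of (1) follow by induction on $\ph$. The first part of (2)
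follows by induction on $\eta$, using the decidability of
quantifier-free formulas, and the second follows from the first and (1).

For (3), let $p\in s$. If $t\supseteq s$ then $t\cup\{p\}=t$, so
$t\forces p\notin G$ implies $t\forces\bot$. Thus $s\forces p\in G$. By
(2), $s\forces\forall p\,(p\in s\to p\in G)$.

For (4), note that the clauses for $\to$ and $\forall$ are Kripke's, so
by (1) intuitionistic logic is sound. To obtain classical logic it is
enough to force $\lnot\lnot\ph\to\ph$ for atomic $\ph$. Part (2) does
this for arithmetic atoms. If $s\forces\lnot\lnot(p\notin G)$, then
$s\cup\{p\}$ forces both $p\in G$ and its negation. So
$\Acc(s\cup\{p\})$, which means that $s\forces p\notin G$. The equality
axioms and the quantifier-free axioms of arithmetic are forced by (2).
Finally, if $s$ forces $\ph(0)$ and $\forall x\,(\ph(x)\to\ph(x+1))$,
induction on $x$ gives $s\forces\ph(x)$ for all $x$.
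\end{proof}

\begin{lemma}
\label{G1:lemma}
Every condition forces \textup{(G1)}.
\end{lemma}

\begin{proof}
Classically, (G1) says that for every $p$,
\[
\forall t\,(t\text{ meets }p\to t\not\subseteq G)\;\to\;p\notin G.
\]
Suppose $s$ forces the antecedent, and let $t\prec s\cup\{p\}$. Then $t$
extends $s$ and meets $p$, so $t\forces t\not\subseteq G$. Since also
$t\forces t\subseteq G$, we have $\Acc(t)$. By (A1) we get
$\Acc(s\cup\{p\})$, that is, $s\forces p\notin G$.
\end{proof}

\begin{lemma}
\label{G2:lemma}
Every condition forces \textup{(G2)}.
\end{lemma}

\begin{proof}
Given (G1), if $C$ is supported then so is $C\cup G$, so we need only
consider classes that include $G$. Suppose, then, that $s$ forces
``$C$ is supported,'' $G\subseteq C$, and $p\notin G$. We show that
$s\forces p\notin C$.

In $\PA[G]$, if $C$ is supported and $u\subseteq C$, there is a
$t\prec u$ with $t\subseteq C$: for each element of $u$ in turn, add a
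finite subset of $C$ that meets it. So for every $u$,
\[
s\forces\;\forall t\,(t\prec u\to t\not\subseteq C)\to u\not\subseteq C.
\]
By Lemma~\ref{basic:lemma}(2), it follows that if
$s\forces t\not\subseteq C$ for all $t\prec u$, then
$s\forces u\not\subseteq C$. By (A2), $s\forces u\not\subseteq C$
whenever $\Acc(u)$.

Now $s\forces p\notin G$ means $\Acc(s\cup\{p\})$, so
$s\forces s\cup\{p\}\not\subseteq C$. Since
$s\forces s\subseteq G\subseteq C$, we conclude that
$s\forces p\notin C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing:thm}]
By the three lemmas, $\HAA$ proves
$\emptyset\forces\lnot\forall y\,\lnot R(x,y)$. Arguing in that theory,
assume $\forall y\,\lnot R(x,y)$. Then $\emptyset$ forces this formula
too, by Lemma~\ref{basic:lemma}(2), and so $\Acc(\emptyset)$. But
$\emptyset\prec\emptyset$, so (A2) applies to the formula
$u\neq\emptyset$ and yields $\lnot\Acc(\emptyset)$.
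\end{proof}

\section{Interpreting $\HAA$ in $\QT_\Omega+\AC$}
\label{trees:section}

It remains to express accessibility in terms of trees. Say that
$\alpha$ \emph{bounds} $s$ if
\[
\alpha[t_1]\cdots[t_l]\neq e\quad\text{whenever }l\ge0\text{ and }
s\succ t_1\succ\dots\succ t_l.
\]
Here the iterated subtree is defined by recursion on $l$. Separating
the cases $l=0$ and $l>0$, we have
\begin{equation}
\label{bounds:eq}
\alpha\text{ bounds }s\;\leftrightarrow\;
\alpha\neq e\land\forall t\prec s\;(\alpha[t]\text{ bounds }t).
\end{equation}

\begin{theorem}
\label{trees:thm}
Reading $\Acc(s)$ as ``some $\alpha$ bounds $s$'' turns every theorem
of $\HAA$ into a theorem of $\QT_\Omega+\AC$.
\end{theorem}

\begin{proof}
The forward direction of (A1) is immediate from \eqref{bounds:eq}.
Conversely, suppose every $t\prec s$ has a bound. Since $\prec$ is
decidable, for every $t$ there is an $\alpha$ that bounds $t$ if
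$t\prec s$. By $\AC$ there is an $h$ such that $h(t)$ bounds $t$ for
all $t\prec s$, and then $\sup h$ bounds $s$. For (A2), assume its
hypothesis. By \eqref{bounds:eq}, transfinite induction on $\alpha$
shows that $\ph(u)$ holds for every $u$ bounded by $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
If $\ID_1$ proves $\exists y\,R(x,y)$, then so does $\PAG$, by
Theorem~\ref{embedding:thm}. By Theorems~\ref{forcing:thm}
and~\ref{trees:thm}, $\QT_\Omega+\AC$ proves
$\lnot\forall y\,\lnot R(x,y)$. Now apply Theorem~\ref{howard:thm}.
\end{proof}

The predicate $\Acc$ does the job that infinitary derivability does in
Buchholz's interpretation. Two changes account for the savings. First,
a derivation selects an inference at each node, and this makes
derivability a strictly positive definition rather than an
accessibility definition. A step along $\prec$ attends to all the
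elements of a condition at once, as in a systematic proof search, so
there is nothing to select. This is why we need neither a realizability
interpretation nor labels on trees. Second, the syntax of $\psi$ is
disposed of in Section~\ref{embedding:section}, where classical logic
is freely available. The forcing argument sees only the relation ``$t$
meets $p$,'' and so it has no cases for rules of inference or for the
form of the operator. In comparison with \cite{AT}, the hierarchy
$I_\alpha$, the bounding schema, the special functional interpretation,
and the formalized cut elimination all drop out.

\section{Iterating the construction}
\label{iterating:section}

The theory $\ID_n$ has predicates $I_1,\dots,I_n$, where the operator
$\psi_k(x,P)$ for $I_k$ may mention $I_1,\dots,I_{k-1}$ without
restriction. The theories $T_{\Omega_n}$ and $\QT_{\Omega_n}$ have base
types $\Omega_0=N,\Omega_1,\dots,\Omega_n$, where the trees in
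$\Omega_{k+1}$ branch over $\Omega_k$. Our method also gives the
extension stated in \cite[Section~6]{AT}:

\begin{theorem}
\label{iterated:thm}
Theorem~\ref{main:thm} holds with $\ID_n$, $T_{\Omega_n}$, and
$\QT_{\Omega_n}$ in place of $\ID_1$, $T_\Omega$, and $\QT_\Omega$.
\end{theorem}

For each $k$, form positions from $\psi_k$ as in
Section~\ref{embedding:section}. Call them the \emph{ordinary}
positions of \emph{level} $k$, and write $p^k_x$ for $p_x$. For each
ordinary position $q$ of level $k<n$, add a new position $\overline q$
of level $k+1$. The matrix $M$ for $\psi_k$ may now contain literals
$\lnot I_j(r)$ and $I_j(r)$ with $j<k$. In the definition of ``$t$
meets $p$,'' read these as $p^j_r\in t$ and $\overline{p^j_r}\in t$,
respectively. Call $C$ \emph{supported} if each ordinary element of $C$
is met by a finite subset of $C$, and $q\notin G$ whenever
$\overline q\in C$. Understand (G1) and (G2) accordingly.

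Reading $x\in I_k$ as $p^k_x\notin G$ interprets $\ID_n$ in $\PAG$. The
proof of closure is unchanged, since by (G1) a new literal is true
whenever the corresponding position is in $G$. In the proof of
leastness, add to $C$ all the elements of $G$ and all $\overline q$
with $q\notin G$. Then the positions corresponding to true new literals
are in $C$, and $C$ is supported as before.

To handle the new positions, we use a form of Buchholz's $\Omega$-rule
\cite{Buchholz}; see \cite{Terui} for an algebraic account of that
rule. A \emph{$k$-condition} is a finite set of positions of level at
most $k$, and $t\res k$ is the largest $k$-condition contained in $t$.
We define properties $B_k$ of $k$-conditions, successively for
$k=0,\dots,n$. Say that $t$ \emph{refutes} a position $q$ of level $j$
if $B_j((t\res j)\cup\{q\})$. A \emph{$k$-task} for a $k$-condition $s$
is one of the following demands on $t$:
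\begin{itemize}
\item[(a)] that $t$ meet $p$, where $p\in s$ is ordinary;
\item[(b)] that $t$ refute $q$, where $\overline q\in s$;
\item[(c)] that $t$ contain or refute $q$, where $q$ has level less
  than $k$.
\end{itemize}
A property $\Phi$ of $k$-conditions is \emph{$k$-closed} if $\Phi(s)$
holds whenever there is a $k$-task for $s$ such that $\Phi(t)$ holds for
every $k$-condition $t\supseteq s$ satisfying that task. Let $B_k$ be the
least $k$-closed property. There are no $0$-tasks, so $B_0$ is empty.

Call a formula \emph{$\exists$-free} if it contains neither $\exists$
nor $\lor$. We work in the theory $H_n$ obtained by adding to
$\QT_{\Omega_n}+\AC$ the independence of premise schema
$(\eta\to\exists v\,\ph)\to\exists v\,(\eta\to\ph)$, where $\eta$ is
$\exists$-free and does not have $v$ free.

\begin{lemma}
For each $k\le n$ there is a formula $B_k$ which, provably in $H_n$, is
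$k$-closed and is contained in each definable $k$-closed property.
\end{lemma}

\begin{proof}
Any two such formulas are provably equivalent. We show by induction on
$k$ that whenever $k\le m\le n$, there is one of the form
$\exists\alpha^{\Omega_m}S(\alpha,s)$ with $S$ $\exists$-free. For $k=0$
take $S$ to be $\bot$.

Let $k>0$, and code tasks by numbers $\tau$. By a primitive recursive
case distinction, the statement ``$t$ is a $k$-condition that extends
$s$ and satisfies the $k$-task $\tau$'' is true, false, or equivalent
to an instance of some $B_j$ with $j<k$. By the inductive hypothesis it
can be written as $\exists\beta^{\Omega_{m-1}}E(\tau,s,t,\beta)$ with
$E$ $\exists$-free.

Each $\Omega_i$ contains a copy of $N$, with a decoding map. For $i>0$,
use the full trees of finite height, and decode by measuring one fixed
branch. Each $\Omega_i$ also has a pairing map
$\langle\cdot,\cdot\rangle:N\times\Omega_i\to\Omega_i$ with
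projections. For $i>0$, place the two components at indices $0$ and $1$
of a new tree. For $\alpha$ in $\Omega_m$, let $\tau_\alpha$ be the
number decoded from $\alpha[\langle0,0\rangle]$, and let
$\alpha_{t,\beta}=\alpha[\langle t+1,\beta\rangle]$. Given any $\tau$
and $h$, we can use $\sup$ to form a tree $\alpha\neq e$ with
$\tau_\alpha=\tau$ and $\alpha_{t,\beta}=h(t,\beta)$.

Allow a step from $(\alpha,s)$ to $(\alpha_{t,\beta},t)$ when
$E(\tau_\alpha,s,t,\beta)$ holds. Let $S(\alpha,s)$ say that for every
pair $(\alpha',s')$ reached from $(\alpha,s)$ in zero or more steps,
$\alpha'\neq e$ and $\tau_{\alpha'}$ is a $k$-task for $s'$. Written
with universal quantifiers over the number of steps and the sequences
of $t$'s and $\beta$'s, this is $\exists$-free. Splitting off the first
step shows that $S(\alpha,s)$ is equivalent to
\[
\alpha\neq e\;\land\;\tau_\alpha\text{ is a $k$-task for }s\;\land\;
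\forall t,\beta\,\bigl(E(\tau_\alpha,s,t,\beta)\to
S(\alpha_{t,\beta},t)\bigr).
\]
If $\Phi$ is $k$-closed, transfinite induction on $\alpha$ now gives
$\forall s\,(S(\alpha,s)\to\Phi(s))$. To see that
$\exists\alpha\,S(\alpha,s)$ is $k$-closed, let $\tau$ be a $k$-task
for $s$, and suppose $E(\tau,s,t,\beta)$ always implies
$\exists\alpha\,S(\alpha,t)$. Independence of premise and $\AC$ provide
an $h$ such that it implies $S(h(t,\beta),t)$. The tree $\alpha$ formed
from $\tau$ and $h$ then satisfies $S(\alpha,s)$.
\end{proof}

\begin{lemma}
\label{levels:lemma}
$H_n$ proves the following.
\begin{enumerate}
\item If $j\le k$ and $B_j(s)$, then $B_k(s')$ for every $k$-condition
  $s'\supseteq s$.
\item If $k<n$, $s$ is a $k$-condition, and $B_{k+1}(s)$, then $B_k(s)$.
\end{enumerate}
In particular, $B_n$ is closed upward and $\lnot B_n(\emptyset)$.
\end{lemma}

\begin{proof}
For (1), we check that the conclusion, as a property of $s$, is
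$j$-closed. Suppose it holds of every $j$-condition $t\supseteq s$
satisfying a certain $j$-task for $s$, and let $s'\supseteq s$ be a
$k$-condition. The task is also a $k$-task for $s'$. If a $k$-condition
$t'\supseteq s'$ satisfies it, then so does $t'\res j$, and hence
$B_k(t')$. Thus $B_k(s')$.

For (2), we check that ``if $s$ is a $k$-condition then $B_k(s)$'' is
$(k+1)$-closed. Let $s$ be a $k$-condition, and suppose $B_k(t)$ holds
for every $k$-condition $t\supseteq s$ satisfying a certain
$(k+1)$-task for $s$. If this is a $k$-task, we have $B_k(s)$.
Otherwise it is of kind (c), with $q$ of level $k$. Since $s\cup\{q\}$
satisfies it, we have $B_k(s\cup\{q\})$. But this says that $s$ refutes
$q$. So $s$ itself satisfies the task, and again $B_k(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iterated:thm}]
Define forcing in $H_n$, with $B_n$ in place of $\Acc$. Since $B_n$ is
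closed upward, Lemma~\ref{basic:lemma} still holds.

For ordinary positions, (G1) is forced as in Lemma~\ref{G1:lemma}, using
task (a) in place of (A1). For the new positions, suppose
$s\forces q\in G$. If $t\supseteq s\cup\{\overline q\}$ refutes $q$,
then $t\forces q\notin G$ by Lemma~\ref{levels:lemma}(1), and so
$B_n(t)$. Task (b) gives $B_n(s\cup\{\overline q\})$, that is,
$s\forces\overline q\notin G$.

For (G2), let $s$ force that $C$ is supported and includes $G$. As in
Lemma~\ref{G2:lemma}, it suffices to show that
$s\forces u\not\subseteq C$ is an $n$-closed property of $u$. So
suppose $s\forces t\not\subseteq C$ for all $t\supseteq u$ satisfying
a given task for $u$. If the task is of kind (a), then
$s\forces u\not\subseteq C$, because $\PA[G]$ proves that a finite
subset of a supported class can be extended within that class to meet
any of its ordinary elements.

Otherwise the task concerns a position $q$ of level less than $n$. Let
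$s'\supseteq s$ force $u\subseteq C$; we need $B_n(s')$. By task (c),
it is enough to prove $B_n(t)$ for each $t\supseteq s'$ that contains
or refutes $q$. If the given task is of kind (b) and $q\in t$, then $t$
forces $\overline q\in C$, and hence $q\notin G$, which means $B_n(t)$.
In all other cases $u\cup t$ satisfies the given task, since refutation
is preserved under extension by Lemma~\ref{levels:lemma}(1). So
$t\forces u\cup t\not\subseteq C$. But $t$ forces $u\subseteq C$ and
$t\subseteq G\subseteq C$, and again $B_n(t)$.

Now suppose $\ID_n$ proves $\exists y\,R(x,y)$. Using
$\lnot B_n(\emptyset)$, we find as in Theorem~\ref{forcing:thm} that
$H_n$ proves $\lnot\forall y\,\lnot R(x,y)$. Kreisel's modified
realizability validates choice and independence of premise and leaves
$\exists$-free formulas unchanged \cite[Section~3.4]{Troelstra}, so this
formula is provable in $\QT_{\Omega_n}$. The Dialectica interpretation
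then supplies the witness in $T_{\Omega_n}$. For both interpretations,
the only case beyond the standard ones is transfinite induction, which
is treated in the Appendix.
\end{proof}

\section*{Appendix: Interpreting transfinite induction}

The following argument is due to Howard and Kreisel
\cite{Howard68,Howard72}. We include it so that the proof of
Theorem~\ref{main:thm} depends on no earlier result about trees.

\begin{proof}[Proof of Theorem~\ref{howard:thm}]
The Dialectica interpretation assigns to each formula $\ph$ a formula
$\exists u\,\forall v\,\ph_D(u,v)$ with $\ph_D$ quantifier-free. We
claim that if $\QT_\Omega+\AC$ proves $\ph$, then $T_\Omega$ proves
$\ph_D(U,v)$ for some terms $U$ in the free variables of $\ph$. This
suffices, because $\lnot\forall y\,\lnot R(x,y)$ is translated as
$\exists y\,\lnot\lnot R(x,y)$.

Intuitionistic logic, the quantifier-free axioms, induction on $N$, and
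$\AC$ are handled by the standard soundness proof
\cite{Goedel}, \cite[Section~3.5]{Troelstra}. The new base type makes no
difference there, since atomic formulas remain decidable. Transfinite
induction can be replaced by the rule
\[
\text{from }\;(\alpha\neq e\to\forall n\,\ph(\alpha[n]))\to\ph(\alpha)
\;\text{ infer }\;\ph(\alpha).
\]
Indeed, the axiom is recovered by applying the rule to
$\chi\to\ph(\alpha)$, where $\chi$ is the hypothesis of the axiom. The
interpretation of the premise provides terms $U(\alpha,h)$,
$\nu=\nu(\alpha,h,v)$, and $V=V(\alpha,h,v)$ such that
\begin{equation}
\label{premise:eq}
\bigl(\alpha\neq e\to\ph_D(\alpha[\nu],h(\nu),V)\bigr)\to
\ph_D(\alpha,U(\alpha,h),v).
\end{equation}

In a tree recursion, the step may refer to $\alpha$ itself: one carries
a second copy of $\alpha$ as an argument, and passes its $n$th subtree
to the $n$th recursive call. So we can define $K$ with
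\[
K(\alpha)(n)=U(\alpha[n],K(\alpha[n]))\quad\text{for }\alpha\neq e.
\]
For a pair $w=(\alpha,v)$, let $\theta(w)$ be
$\ph_D(\alpha,U(\alpha,K(\alpha)),v)$. This is the formula we have to
prove. Let $w'=(\alpha[\nu],V)$, where $K(\alpha)$ is substituted for
$h$. By \eqref{premise:eq}, $\lnot\theta(w)$ implies $\alpha\neq e$ and
$\lnot\theta(w')$.

By tree recursion, define $D(w)=0$ if $\alpha=e$, and $D(w)=D(w')+1$
otherwise. By recursion on $N$, define $w_0=w$ and $w_{i+1}=(w_i)'$.
Quantifier-free induction on $i$ proves
\[
\lnot\theta(w)\;\to\;\lnot\theta(w_i)\land D(w_i)+i=D(w).
\]
Taking $i=D(w)+1$ yields $\theta(w)$.
\end{proof}

The type over which the trees branch played no role, so the same proof
works for $\QT_{\Omega_n}+\AC$ and $T_{\Omega_n}$. The construction also
covers the use of modified realizability in
Section~\ref{iterating:section}. If $U$ realizes the premise of the
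rule and $K$ is defined as above, then transfinite induction shows that
$U(\alpha,K(\alpha))$ realizes $\ph(\alpha)$.

\end{document}
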